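\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof that almost all friendly matrices\\ have many obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\TT}{\mathcal{T}}

\begin{document}
\maketitle

\begin{abstract}
Each symmetric matrix $M$ over $\{0,1,\ast\}$ defines a problem of partitioning a graph into classes, in which the entries $0$ and $1$ forbid and demand edges respectively. Montgomery proved that, for almost every friendly matrix, this problem has infinitely many minimal obstructions and is NP-complete, and that it is also NP-complete for almost every matrix with no $\ast$ on its diagonal.

We give a short, self-contained proof of all three results. It uses a single reduction from graph colouring and a few union bounds, and needs neither a rigidity lemma nor a concentration inequality.
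\end{abstract}

\section{Introduction}

Let $M$ be a symmetric $m\times m$ matrix over $\{0,1,\ast\}$. An \emph{$M$-partition} of a graph divides its vertices into classes $C_1,\ldots,C_m$, possibly empty, so that distinct vertices $x\in C_i$ and $y\in C_j$ are adjacent whenever $M_{ij}=1$ and non-adjacent whenever $M_{ij}=0$. A diagonal $\ast$ would allow every graph to be placed in one class, so all our matrices have only $0$s and $1$s on the diagonal.

The problem of deciding whether a graph has an $M$-partition goes back to Feder, Hell, Klein and Motwani~\cite{FHKM}, and is surveyed by Hell~\cite{Hell}. It includes $q$-colouring and, more generally, the graph homomorphism problems, whose complexity was classified by Hell and Ne\v{s}et\v{r}il~\cite{HN}. No such classification is known for matrix partitions, although Barsukov and Guzm\'an-Pro~\cite{BG} have recently found one for the associated sandwich problems.

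A \emph{minimal obstruction} for $M$ is a graph which has no $M$-partition, although all its proper induced subgraphs do. Call $M$ \emph{friendly} if $M_{ij}\neq\ast$ whenever $M_{ii}=M_{jj}$. Feder, Hell and Xie~\cite{FHX} proved that only friendly matrices can have finitely many minimal obstructions. They also found a friendly $6\times6$ matrix with infinitely many, and a friendly $9\times 9$ matrix whose partition problem is NP-complete. Montgomery~\cite{Mon} showed that such behaviour is typical, by proving the following three theorems. The meaning of `almost every' is the same as in~\cite{Mon}, and is given in Section~\ref{sec:defs}.

\begin{theorem}\label{thm:obs}
For almost every friendly matrix $M$, the set of minimal obstructions for $M$ is infinite.
\end{theorem}

\begin{theorem}\label{thm:friendlyNP}
For almost every friendly matrix $M$, the $M$-partition problem is NP-complete.
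\end{theorem}

\begin{theorem}\label{thm:NP}
For almost every matrix $M$, the $M$-partition problem is NP-complete.
\end{theorem}

Theorem~\ref{thm:NP} is an analogue of an earlier result of {\L}uczak and Ne\v{s}et\v{r}il~\cite{LN} for constraint satisfaction problems.

Our purpose is to give a simpler proof of these theorems. We keep Montgomery's overall plan. This is to find a small, suitable submatrix of $M$, and to confine the vertices of an input graph to its classes by attaching an auxiliary graph read off from $M$ itself. Most of the work in~\cite{Mon} goes into locating the auxiliary graph in an arbitrary $M$-partition. A rigidity lemma, proved by studying the orbits and fibres of a map, shows that most of its vertices lie in their intended classes. Upper and lower estimates for common neighbourhoods then locate the other vertices.

The observation behind our proof is that the auxiliary graph never has to be located. If one input vertex lies in a wrong class, then a large piece of the auxiliary graph is shut out of \emph{all} the classes from which it was read off. That piece is a random graph, independent of the part of $M$ into which it must now fit, so a direct count rules this out.

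We also use one construction for all three theorems. As in the six-vertex example of Feder, Hell and Xie, in the form used in~\cite{Mon}, its constraints are carried by edges between an independent set and a clique. It encodes $q$-colouring, with $q=2$ giving Theorem~\ref{thm:obs} and $q=3$ giving the other two. The only result we quote is that deciding whether a graph is $3$-colourable is NP-complete~\cite{GJS}, and this is not needed for Theorem~\ref{thm:obs}.

\section{Definitions and notation}\label{sec:defs}

Following~\cite{Mon}, we use the language of types, due to Bollob\'as and Thomason~\cite{BT}. We write $[q]=\{1,\ldots,q\}$.

\begin{defn}
A \emph{type} $\tau$ consists of a finite set $V(\tau)$ of red and blue vertices, with a red, blue or green edge joining every two of them. By convention, the pair $vv$ has the colour of the vertex $v$. The type is \emph{friendly} if the ends of each green edge differ in colour.
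\end{defn}

\begin{defn}
A map $\psi:V(G)\to V(\tau)$, not necessarily injective, is an \emph{embedding} of the graph $G$ into $\tau$ if it sends no edge to a red pair and no non-edge to a blue pair.
\end{defn}

Reading $0$, $1$ and $\ast$ as red, blue and green turns matrices into types, friendly matrices into friendly types, and partitions into embeddings.

For disjoint sets $A,B\subset V(\tau)$, we say that $A$ is \emph{red to} $B$ if all the edges between them are red, and define \emph{blue to} in the same way. For $T\subset V(\tau)$, let $G_T$ be the graph on $T$ formed by the blue edges of $\tau$, and let $\tau-T$ be the type left when $T$ is deleted.

\begin{defn}
The \emph{random friendly type} $\TT_f(n)$ has $n$ vertices of each colour. Its edges are coloured independently, uniformly from red and blue if their ends have the same colour, and uniformly from all three colours otherwise. The \emph{random type} $\TT(n)$ has $n$ vertices, and all its vertex colours and edge colours are uniform and independent.
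\end{defn}

Theorems~\ref{thm:obs} and~\ref{thm:friendlyNP} assert that their conclusions hold for $\TT_f(n)$ \emph{with high probability}, that is, with probability tending to $1$ as $n\to\infty$. Theorem~\ref{thm:NP} asserts the same for $\TT(n)$.

\section{Three properties of almost all random types}\label{sec:random}

Throughout, $\tau$ is $\TT_f(n)$ or $\TT(n)$, $n$ is large, and $k=\lceil n^{1/3}\rceil$. Our first lemma takes the place of rigidity.

\begin{lemma}\label{lem:move}
With high probability, there is no set $T$ of $k$ vertices of $\tau$ for which $G_T$ embeds into $\tau-T$.
\end{lemma}

\begin{proof}
There are at most $(2n)^{2k}$ choices of a $k$-set $T$ and a map $\psi:T\to V(\tau)\setminus T$. Fix one, and reveal the colours in $\tau-T$. Call a pair of distinct vertices $x,y\in T$ \emph{forced} if $\psi(x)\psi(y)$ is not green. For $\psi$ to embed $G_T$, each forced pair must be blue exactly when its image is blue. The edges inside $T$ are still independent, and each is blue with probability $\frac13$ or $\frac12$. So, if there are $f$ forced pairs, then $\psi$ is an embedding with conditional probability at most $(2/3)^f$.

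Suppose $\tau=\TT_f(n)$. At least $k/2$ vertices of $T$ have images of the same colour, and any two of these form a forced pair, as $\tau$ is friendly. Thus $f\geq k(k-2)/8$, and the lemma fails with probability at most
\[
(2n)^{2k}(2/3)^{k(k-2)/8}=o(1).
\]

Suppose instead that $\tau=\TT(n)$, a case needed only for Theorem~\ref{thm:NP}, and let $w=\lceil 3\ln n\rceil$. The probability that $\tau$ has a green clique on $w$ vertices is at most $(n\,3^{-(w-1)/2})^w=o(1)$. If $\tau-T$ has no such clique, then any $w$ vertices of $T$ include a forced pair, so that $f\geq\binom kw/\binom{k-2}{w-2}\geq k(k-1)/w^2$. As $k/w^2$ grows faster than $\ln n$, the lemma fails with probability at most
\[
o(1)+(2n)^{2k}(2/3)^{k(k-1)/w^2}=o(1).\qedhere
\]
\end{proof}

The other two lemmas are versions of standard facts about random structures (see, for example, Fagin~\cite{Fagin}).

\begin{lemma}\label{lem:ext}
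Fix $p\in\mathbb N$. With high probability, for all disjoint $A,B\subset V(\tau)$ with $|A|+|B|\leq p$, some set of $k$ vertices outside $A\cup B$ is red to $A$ and blue to $B$.
\end{lemma}

\begin{proof}
For each of the at most $(2n+1)^{2p}$ choices of $A$ and $B$, fix $k$ disjoint blocks of $k$ vertices outside $A\cup B$. Independently, each vertex in these blocks is red to $A$ and blue to $B$ with probability at least $3^{-p}$. The probability that, for some $A$ and $B$, some block has no such vertex is therefore at most $(2n+1)^{2p}k(1-3^{-p})^k=o(1)$.
\end{proof}

\begin{lemma}\label{lem:copy}
Fix a friendly type $\rho$. With high probability, $\tau$ contains a copy of~$\rho$.
\end{lemma}

\begin{proof}
Let $p=|V(\rho)|$. Fix $\lfloor n/p\rfloor$ injections $V(\rho)\to V(\tau)$ with disjoint images, chosen to respect the vertex colours if $\tau=\TT_f(n)$. Independently, each preserves all vertex and edge colours with probability at least $3^{-p^2}$, so with high probability one of them does.
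\end{proof}

\section{Proofs of the main results}

Given a graph $F$, let $F^\circ$ be the graph on $[4]\times V(F)$ whose edges are
\begin{itemize}
\item $(i,v)(i+1,v)$, for each $i\in[3]$ and $v\in V(F)$, and
\item $(4,u)(1,v)$, for each ordered pair $(u,v)$ of adjacent vertices of $F$.
\end{itemize}
We call $i$ the \emph{level} of the vertex $(i,v)$. Every edge of $F^\circ$ joins an odd level to an even level.

Fix $q\in\{2,3\}$, and let $K_q$ be the complete graph on $[q]$. Let $\rho$ be the type on $P=[4]\times[q]$, with levels $P_i=\{i\}\times[q]$, in which
\begin{itemize}
\item the edges of $K_q^\circ$ are green,
\item all vertices and edges within $P_2\cup P_4$ are blue, and
\item all other vertices and edges are red.
\end{itemize}
This type is friendly. With high probability, therefore, $\tau$ contains a copy of $\rho$ and satisfies the conclusions of Lemma~\ref{lem:move} and of Lemma~\ref{lem:ext} with $p=4q+1$. Fix any such $\tau$, and identify $\rho$ with its copy.

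For $i\in[4]$, let $S_i$ be the set of vertices of $\tau$ outside $P$ which are red to $P_i$ and blue to $P\setminus P_i$. These four sets are disjoint, and we let $S$ be their union. Given a graph $F$, form $F^*$ from the disjoint union of $F^\circ$ and $G_S$ by adding
\begin{itemize}
\item an edge between every two vertices of $F^\circ$ whose levels are both even, and
\item for each $i\in[4]$, all edges between level $i$ of $F^\circ$ and $S\setminus S_i$.
\end{itemize}

\begin{claim}\label{cl:yes}
If $F$ is $q$-colourable, then $F^*$ embeds into $\tau$.
\end{claim}

\begin{proof}
Take a proper colouring $c:V(F)\to[q]$. Map each $s\in S$ to itself and each $(i,v)$ to $(i,c(v))\in P_i$.

A pair of vertices of $F^*$ with at least one member in $S$ is an edge exactly when its image is blue, so it is embedded correctly. Within $F^\circ$, two vertices of even level are adjacent in $F^*$ and have a blue image, while two of odd level are non-adjacent and have a red image. Finally, a pair with one odd and one even level never has a blue image. If such a pair is an edge, then it is an edge of $F^\circ$, so its image is an edge of $K_q^\circ$ and is green.
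\end{proof}

\begin{claim}\label{cl:no}
If $F^*$ embeds into $\tau$, then $F$ is $q$-colourable.
\end{claim}

\begin{proof}
Let $\psi$ be an embedding. We first show that $\psi$ maps level $i$ of $F^\circ$ into $P_i$. Suppose that $x$ has level $i$, but $z=\psi(x)\notin P_i$. By Lemma~\ref{lem:ext}, there is a set $T$ of $k$ vertices outside $P\cup\{z\}$ which is red to $P_i$ and blue to $(P\setminus P_i)\cup\{z\}$. Then $T\subset S_i$, so $x$ has no neighbour in $T$. Hence, for each $t\in T$, the pair $z\psi(t)$ is not blue. As $z$ is blue to $T$, this means that $\psi(t)\notin T$. Thus $\psi$ embeds $G_T$, the subgraph of $F^*$ induced on $T$, into $\tau-T$, contradicting Lemma~\ref{lem:move}.

We may therefore write $\psi(i,v)=(i,c_i(v))$. Between the odd and even levels of $\rho$, the only edges which are not red are those of $K_q^\circ$, so $\psi$ maps edges of $F^\circ$ to edges of $K_q^\circ$. The edges $(i,v)(i+1,v)$ now give $c_1=c_2=c_3=c_4$, and the edges $(4,u)(1,v)$ give $c_1(u)\neq c_1(v)$ whenever $uv\in E(F)$. So $c_1$ is a proper $q$-colouring of $F$.
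\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Take $\tau=\TT_f(n)$ as above, with $q=2$, and let $F$ be a cycle of any odd length $\ell$. By Claim~\ref{cl:no}, $F^*$ does not embed into $\tau$, so it has an induced subgraph $H$ which is a minimal obstruction. For each $v\in V(F)$, deleting $[4]\times\{v\}$ from $F^*$ leaves $(F-v)^*$, which embeds into $\tau$ by Claim~\ref{cl:yes}. Hence $H$ meets each of the $\ell$ disjoint sets $[4]\times\{v\}$, and has at least $\ell$ vertices. As $\ell$ can be arbitrarily large, $\tau$ has infinitely many minimal obstructions.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:friendlyNP} and~\ref{thm:NP}]
Take $\tau=\TT_f(n)$ or $\TT(n)$ as above, with $q=3$. The embedding problem for $\tau$ is in NP, since an embedding can be checked pair by pair. With $\tau$ fixed, $F^*$ can be built from $F$ in polynomial time. By Claims~\ref{cl:yes} and~\ref{cl:no}, it embeds into $\tau$ exactly when $F$ is $3$-colourable. The embedding problem is therefore NP-complete.
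\end{proof}

\begin{rmk}
Theorems~\ref{thm:obs} and~\ref{thm:friendlyNP} also hold for a matrix drawn uniformly from all friendly $m\times m$ matrices, with no condition on the diagonal. A given diagonal with $a$ zeros and $b$ ones belongs to $2^{\binom m2}(3/2)^{ab}$ friendly matrices, so $\min\{a,b\}<m/3$ with probability at most $2^m(3/2)^{2m^2/9-\lfloor m^2/4\rfloor}=o(1)$. Conditioned on any diagonal with $a,b\geq m/3$, the edges are coloured by the same rule as in $\TT_f(n)$. The proofs in Section~\ref{sec:random} then apply with $n=\lceil m/3\rceil$, using $3n$ in place of $2n$ to bound the number of vertices.
\end{rmk}

\end{document}
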